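\documentclass[reqno,12pt,a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[A Rellich theorem for polyhedral layers]{A Rellich theorem for polyhedral layers and the fine structure of their essential spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the essential spectrum of the Dirichlet Laplacian in a three-dimensional polyhedral layer of unit width. If the dihedral angles avoid a certain countable set, then neither the layer nor any of its local perturbations has an eigenvalue above $\pi^2$. The right angle is not in this set, so the Fichera layer is covered. The statement is false for a flat layer; it is caused by the conversion of transverse modes at the edges. The singular continuous spectrum is empty for all angles. The number $\pi^2$ is sharp: we construct layers with arbitrarily many embedded eigenvalues just below it.
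\end{abstract}

\maketitle

\section{Introduction}

A domain of finite width with hard walls can trap waves by its shape alone. Trapped waves below the essential spectrum are accessible to variational methods, and they have been found in many waveguides and layers (see \cite{EK}). Much less is known about what lies inside the essential spectrum. Eigenvalues there are unstable, but they do occur, and it is usually hard to rule them out.

The discrete spectrum of smooth and conical layers is studied in \cite{DEK,CEK,LR,ET}. The theory of polyhedral layers starts with the Fichera layer \cite{DLO,BN}. Bakharev and Matveenko \cite{BM24} showed that the essential spectrum of a polyhedral layer is a ray $[\Lambda_\dagger,+\infty)$ determined by the sharpest edge, and that the discrete spectrum is finite; see also \cite{BM25,CNT}. They remarked that symmetry might produce embedded eigenvalues, and left the fine structure of the essential spectrum as an open question. This question is the subject of the present work.

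The model result is Rellich's theorem \cite{Re}: a square integrable solution of the Helmholtz equation outside a ball vanishes. Positive eigenvalues are also absent for many-body Hamiltonians \cite{FH}, for some systems with hard cores \cite{IS}, and for junctions of \emph{open} waveguides whose branches meet at angles of at least $\pi/2$ \cite{ABFH}. These results concern energies above all thresholds. A layer with hard walls has infinitely many thresholds $\pi^2j^2$, so there are closed channels at every energy. In the flat layer $\R^2\times(0,1)$ Rellich's theorem indeed fails at every energy $\Lambda$: for large $j$ the function
\[
K_0\big(\sqrt{\pi^2j^2-\Lambda}\,|p|\big)\sin(\pi jy),\qquad p\in\R^2,\ y\in(0,1),
\]
is an exponentially decaying solution away from the axis $p=0$. Such solutions underlie the usual constructions of embedded eigenvalues by symmetry (cf.\ \cite{ELV}).

We show that edges restore Rellich's theorem. For $\Lambda>\pi^2$, a finite energy solution outside a ball in a polyhedral layer vanishes near infinity, provided the dihedral angles avoid a countable set $\cE$. This set does not contain $\pi/2$. The plane angles are arbitrary, and the thresholds $\pi^2j^2$, $j\ge2$, are included. We also prove that the singular continuous spectrum is always empty, and that embedded eigenvalues exist arbitrarily close to $\pi^2$ from below. The case of dihedral angles in $\cE$ is not settled here.

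The reason for the uniqueness theorem is that an evanescent mode cannot run along an edge without radiating into the first mode. In the proof we continue the Laplace transforms of the solution along the edges to entire functions. A closed channel would normally create a branch point, and mode conversion removes it. Analyticity of Fourier transforms as a tool against trapped modes goes back to Weder \cite{We} and is developed in \cite{BFHT,ABFH}. Our functional equations are of the type introduced by Malyuzhinets \cite{Ma}. The use of mode conversion to pass thresholds is, as far as we know, new.

Section \ref{s2} fixes the notation. Section \ref{s3} contains the facts on {\sf L}-shaped waveguides that we need. The uniqueness theorem is proved in Section \ref{s4}, and the singular continuous spectrum is excluded in Section \ref{s5}. Section \ref{s6} gives examples of embedded eigenvalues, and Section \ref{s7} lists open questions.

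\section{Problem statement}\label{s2}

\subsection{Domain geometry}
Let $\Upsilon=\{{\bf x}\in\R^3:{\bf n}_m\cdot{\bf x}\le0,\ 1\le m\le n\}$ be a convex polyhedral angle with vertex $O$, faces $\Gamma_m$, outer unit normals ${\bf n}_m$ and edges $\ell_m$. Its plane angles are $\alpha_m\in(0,\pi)$ and its dihedral angles are $\beta_m\in(0,\pi)$. The polyhedral layer is
\[
\Pi=\{{\bf x}:0<\max_m{\bf n}_m\cdot{\bf x}<1\}.
\]
If a ball can be inscribed in $\Upsilon$, this is the layer of \cite{BM24}. If $\Upsilon$ is an octant, it is the Fichera layer. A \emph{locally perturbed layer} is a connected open set $\Omega$ that coincides with $\Pi$ outside some ball.

The same formula for a plane angle $\beta$ defines the {\sf L}-shaped waveguide $\omega=\omega(\beta)$, with inner vertex $O$ and outer vertex $O'$. The perpendiculars from $O$ to the outer sides cut $\omega$ into a quadrilateral $K$ and two outlets. In each outlet we use coordinates $x>0$, $0<y<1$, where $y=0$ is the inner side.

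Sorting the points of $\Pi$ by their nearest point in $\Upsilon$, we see that outside a ball $\Pi$ is made of the prisms $\Gamma_m\times(0,1)$ and $K_m\times\ell_m$. Let $z$ be the distance from $O$ along an edge. Then $(z,x)$ are Cartesian coordinates in each of the two adjacent faces, and $x\ge0$ there.

\subsection{Spectral problem and description of the results}
For an open set $D$, let $\A_D$ be the Dirichlet Laplacian, with form domain $H_0^1(D)$. It is known (see \cite{EK,DLR,BM24}) that $\sigma_{ess}(\A_\omega)=[\pi^2,+\infty)$ and that $\A_{\omega(\beta)}$ has a lowest eigenvalue $\lambda_1(\beta)<\pi^2$. This eigenvalue is continuous and increasing in $\beta$, and tends to $\pi^2$ as $\beta\to\pi$. For layers with an inscribed ball, \cite[Theorem 1]{BM24} states that
\[
\sigma_{ess}(\A_\Pi)=[\Lambda_\dagger,+\infty),\qquad \Lambda_\dagger=\lambda_1(\min_m\beta_m).
\]

We define the set of exceptional angles by
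\[
\cE=\{\beta\in(0,\pi):\A_{\omega(\beta)}\text{ has an eigenvalue greater than }\pi^2\}.
\]
It does not contain $\pi/2$ and is at most countable (Propositions \ref{right} and \ref{count}). If no $\beta_m$ lies in $\cE$, the spectrum of every locally perturbed layer is purely absolutely continuous on $(\pi^2,+\infty)$ (Theorem \ref{main}). This follows from the uniqueness Theorem \ref{rellich} and from Theorem \ref{mourre}, which holds for all angles. Theorem \ref{example} shows that $\pi^2$ cannot be lowered.

\section{Spectra of {\sf L}-shaped waveguides}\label{s3}

Put $\phi_j(y)=\sqrt2\sin(\pi jy)$ and $\kappa_j(\mu)=\sqrt{\pi^2j^2-\mu}$, with positive real part for $\mu\notin[\pi^2j^2,+\infty)$. At a real energy $\mu$ the mode $j$ is \emph{open} if $\pi^2j^2<\mu$ and \emph{closed} if $\pi^2j^2>\mu$. An eigenfunction of $\A_\omega$ contains only closed modes in the outlets.

Reflection in the line $OO'$ splits functions on $\omega$ into even and odd parts. Each part lives on
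\[
G=\{0<y<1,\ x>-ty\},\qquad t=\cot(\beta/2),
\]
with the Neumann or the Dirichlet condition on the side $\sigma=\{x=-ty\}$.

\subsection{Reduction to the quadrilateral}
Let $\cH$ be the space of restrictions to $K$ of functions in $H_0^1(\omega)$. For $V\in\cH$ let $V_j=e_j(V)=\int_0^1V(0,y)\phi_j\,dy$. There is one such functional $e_j\in\cH^*$ for each outlet. We omit the index of the outlet, and sums over $j$ run over both outlets. The quotient norm of $\cH$ is equivalent to $(\|V\|^2_{H^1(K)}+\sum j|V_j|^2)^{1/2}$.

Let $V\in\cH$ and $-\Delta V-\mu V=F\in L_2(K)$. Green's formula
\[
\int_K(\nabla V\cdot\nabla\varphi-\mu V\varphi-F\varphi)=\sum_j\dot V_j\varphi_j,\qquad\varphi\in\cH,
\]
defines the Fourier coefficients $\dot V_j$ of $\partial_xV$ at $x=0$. Take $\varphi$ with trace $\phi_j$ on one cross-section and zero on the other. This expresses $\dot V_j$ linearly through $V$, $\mu V$ and $F$, and gives
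\begin{equation}\label{data}
|V_j|+|\dot V_j|\le Cj\big((1+|\mu|)\|V\|_\cH+\|F\|_{L_2}\big).
\end{equation}
For any sequence $(\kappa_j)$ with $\kappa_j-\pi j$ bounded, the bilinear form
\[
\int_K(\nabla V\cdot\nabla\varphi-\mu V\varphi)+\sum_j\kappa_jV_j\varphi_j
\]
defines an operator $B:\cH\to\cH^*$. It is a compact perturbation of a coercive operator, hence Fredholm of index zero. Green's formula becomes
\begin{equation}\label{B}
BV=F+\sum_j(\dot V_j+\kappa_jV_j)e_j .
\end{equation}
We write $B(\mu)$ when $\kappa_j=\kappa_j(\mu)$. For $\mu\notin[0,+\infty)$ its inverse is $(\A_\omega-\mu)^{-1}$ followed by restriction to $K$. Therefore
\begin{equation}\label{res}
\|B(\mu)^{-1}\|\le C\Big(1+\frac{1+|\mu|}{\operatorname{dist}(\mu,[0,+\infty))}\Big).
\end{equation}

\begin{lemma}\label{fred}
Let $\mu_0\in\R$. Put $\mu=\mu_0+\eta^2$ and $\kappa_k=-i\eta$ if $\mu_0=\pi^2k^2$ is a threshold, and $\mu=\mu_0+\eta$ otherwise. Put $\kappa_j=-i\sqrt{\mu-\pi^2j^2}$ for the modes open at $\mu_0$, and $\kappa_j=\kappa_j(\mu)$ for the closed ones. Then $B^{-1}$ is meromorphic near $\eta=0$. The eigenvalues of $\A_\omega$ have no finite accumulation point.
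\end{lemma}

\begin{proof}
The family $B$ is holomorphic, and for $\eta$ in the open first quadrant it equals the invertible operator $B(\mu)$. The analytic Fredholm theorem gives the first claim. An eigenfunction with eigenvalue near $\mu_0$ restricts to a nonzero element of $\ker B$ for a small $\eta$. This gives the second claim.
\end{proof}

\subsection{Conversion of modes}
The operators $B$ commute with the reflection, so we may treat each parity separately, with a single outlet. The next lemma says that every mode is coupled to the first one. It is the step that fails for a straight strip.

\begin{lemma}\label{mix}
For each parity and each $k\ge2$, the function $g_k(\mu)=e_1(B(\mu)^{-1}e_k)$ is not identically zero on $\C\setminus[0,+\infty)$.
\end{lemma}

\begin{proof}
Let $\mu=-\lambda^2$, $\lambda\to+\infty$, and $S=\R\times(0,1)$. Consider the spaces $X_D\subset X_0=H_0^1(S)\subset X_N$. Functions in $X_D$ vanish on $\sigma$, and functions in $X_N$ may jump across $\sigma$. All carry the scalar product $(v,w)=\int(\nabla v\cdot\nabla w+\lambda^2vw)$. Let $w_j^D,w_j^0,w_j^N$ represent $e_j$ in these spaces. Then
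\[
w_j^0=(2\kappa_j)^{-1}e^{-\kappa_j|x|}\phi_j,\qquad (w_1^0,w_k^0)=0,
\]
and $g_k=(w_1^\bullet,w_k^\bullet)$, where $\bullet=D$ in the odd case and $\bullet=N$ in the even case. Put $d_j=2\kappa_j(w_j^\bullet-w_j^0)$. The representative in a smaller space is the orthogonal projection of the one in a larger space. Hence $4\kappa_1\kappa_kg_k=\pm(d_1,d_k)$. It suffices to prove that
\begin{equation}\label{dd}
\|d_1\|\ge c\lambda^{-1},\qquad\|d_k-kd_1\|\le C\lambda^{-3}.
\end{equation}

Let $\Phi_j=e^{\kappa_jx}\phi_j$ and $\Phi=\Phi_k-k\Phi_1$. In the odd case, $\|d_1\|$ is the least norm of a function in $X_0$ equal to $\Phi_1$ on $\sigma$. In the even case, it is the norm of the functional $\varphi\mapsto\int_\sigma\partial_n\Phi_1\,[\varphi]$ on $X_N$, where $[\varphi]$ is the jump. The same holds for $\|d_k-kd_1\|$ with $\Phi$ in place of $\Phi_1$.

We have $\phi_k-k\phi_1=O(y^3)$ and $\kappa_j=\lambda+O(\lambda^{-1})$. So for $x\le-ty/2$, with $\rho=(x^2+y^2)^{1/2}$,
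\[
(\lambda+\rho^{-1})|\Phi|+|\nabla\Phi|\le C\lambda^{-2}e^{-c\lambda\rho}.
\]
We also use the trace inequality $\|\varphi\|^2_{L_2(\sigma)}\le C\lambda^{-1}\|\varphi\|^2$, valid from either side of $\sigma$. In the even case these two estimates give the upper bound in \eqref{dd}. In the odd case it is given by the competitor $\chi(x/y)\Phi$, where $\chi=1$ on $(-\infty,-t]$ and $\chi=0$ on $[-t/2,+\infty)$.

On the part of $\sigma$ where $1<\lambda y<2$ we have $\Phi_1\ge c\lambda^{-1}$ and $(\partial_x+t\partial_y)\Phi_1\ge c$. In the odd case the lower bound in \eqref{dd} follows from the trace inequality. In the even case it follows by testing with a bump of diameter of order $\lambda^{-1}$ on one side of $\sigma$.
\end{proof}

\subsection{Exceptional angles}
There are no odd eigenfunctions for any $\beta$. Indeed, $G$ is convex, so an odd eigenfunction $\psi$ lies in $H^2(G)$. Multiplying the equation by $\partial_x\psi$ gives $\int_\sigma|\partial_n\psi|^2=0$, and $\psi=0$ by unique continuation.

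For the right angle we use mode matching, as in \cite{ESS}.

\begin{proposition}\label{right}
The angle $\pi/2$ does not belong to $\cE$.
\end{proposition}

\begin{proof}
In this proof $\omega=\{x,y>0,\ \min(x,y)<1\}$. Let $\psi$ be a real even eigenfunction with eigenvalue $\mu>\pi^2$, and choose $k\ge2$ with $\pi^2(k-1)^2\le\mu<\pi^2k^2$. Then $\psi(1,\cdot)=\psi(\cdot,1)=\sum_{j\ge k}c_j\phi_j$, where $0<\sum jc_j^2<\infty$. Put $\xi_j=\pi j$ and $b_j=\phi_j'(1)c_j$, with $b_j=0$ for $j<k$. Green's formula in the unit square for $\psi$ and $\sinh(\kappa_jx)\phi_j(y)$ gives
\begin{equation}\label{match}
\kappa_je^{\kappa_j}b_j=2\xi_j^2\sinh\kappa_j\sum_{l\ge k}\frac{b_l}{\xi_j^2+\kappa_l^2}.
\end{equation}
For an open mode either value of $\kappa_j$ may be used here.

For $j\ge k$ put $w_j=\xi_j^2(1-e^{-2\kappa_j})/\kappa_j$ and $a_j=b_j/\sqrt{w_j}$. Then $a\in\ell_2$ and $a=Ma$, where $M$ is the symmetric matrix with entries
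\[
0<M_{jl}=\frac{\sqrt{w_jw_l}}{\xi_j^2+\kappa_l^2}\le\frac{\xi_j\xi_l}{\sqrt{\kappa_j\kappa_l}\,(\xi_j^2+\kappa_l^2)},\qquad j,l\ge k.
\]
Comparing a decreasing sum with an integral, we get
\[
\xi_j\sum_{l>k}\frac{\xi_l}{\kappa_l(\xi_j^2+\kappa_l^2)}\le\frac{\xi_j}\pi\int_0^\infty\frac{d\kappa}{\xi_j^2+\kappa^2}=\frac12 .
\]
The term $l=k$ would add at most $1/\kappa_k$. The Schur test with the vector $(\kappa_l^{-1/2})$ now gives $\|M\|\le\frac12+\kappa_k^{-1}$. It also gives $\|M'\|\le\frac12$ for the block $M'$ with indices $j,l>k$.

The first bound forces $\kappa_k\le2$. Hence $\mu-\pi^2$ lies strictly between $\pi^2(k-1)^2$ and $\pi^2k^2$, so $\sinh\kappa_1\ne0$. The second bound shows that $(a_j)_{j>k}=a_k(I-M')^{-1}(M_{jk})_{j>k}$. So all $b_l$, $l\ge k$, are nonzero and have the same sign. This contradicts \eqref{match} for $j=1$.
\end{proof}

For general angles we follow a branch of eigenvalues to the limit $\beta\to0$. Hillairet and Judge \cite{HJ} used this strategy for hyperbolic triangles. The limit problem is analysed by an argument of Wiener--Hopf type.

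\begin{lemma}\label{WH}
Let $k\ge2$ and $\mu<\pi^2k^2$. Let $U\ne0$ be a complex weak solution, locally in $H^1$, of $-\Delta U=\mu U$ in $\R\times(0,1)$. Assume the Neumann condition on $\{y=0,\ x<0\}$ and the Dirichlet condition on the rest of the boundary. Suppose that
\[
U=\sum_{j\ge k}c_je^{-\kappa_jx}\phi_j\ \ (x>0),\qquad U=\sum_{m\ge1}U_m(x)\cos\big(\pi(m-\tfrac12)y\big)\ \ (x<0),
\]
and that $U$ grows at most linearly as $x\to-\infty$. Then $\eta^2:=\mu-\pi^2/4>0$, and $U_1=c_+e^{i\eta x}+c_-e^{-i\eta x}$ with $c_+c_-\ne0$.
\end{lemma}

\begin{proof}
The traces $g=U(\cdot,0)$ and $h=\partial_yU(\cdot,0)$ are supported in $x\le0$ and $x\ge0$ respectively, and $h\in H^{-1/2}(\R)$. The transform $\hat g(s)=\int e^{sx}g\,dx$ is holomorphic for $\Re s>0$, and $\hat h$ is holomorphic for $\Re s<\kappa_k$. Both are polynomially bounded in smaller half-planes. In the common strip the equation gives
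\[
\hat g=-\hat h\,\lambda^{-1}\tan\lambda,\qquad\lambda^2=\mu+s^2 .
\]
In particular $\hat h\not\equiv0$. The function
\[
Q(s)=\hat h(s)\hat h(-s)\lambda^{-1}\tan\lambda\not\equiv0
\]
is even and meromorphic for $|\Re s|<\kappa_k$. For $\Re s>0$ it equals $-\hat g(s)\hat h(-s)$. So it extends to $\C$ with polynomial growth and with poles only on the imaginary axis. Thus $Q$ is a rational function of $\lambda^2$. It is integrable at infinity along the imaginary axis because $h\in H^{-1/2}$, so it vanishes at infinity.

As a function of $\lambda^2$, $Q$ has the $k-1$ zeros $\pi^2j^2$, $j<k$. It therefore has at least $k$ poles. Its poles are simple and lie among the points $\pi^2(m-\frac12)^2\le\mu$, and there are at most $k$ such points. Hence all $k$ of them occur. So $\mu>\pi^2/4$ and $\hat h(\pm i\eta)\ne0$. Then $\hat g$ has poles at both $\pm i\eta$, which means $c_+c_-\ne0$.
\end{proof}

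\begin{proposition}\label{count}
The set $\cE$ is at most countable.
\end{proposition}

\begin{proof}
Suppose it is not. The substitution $x=tX$ turns the even problem into the form
\[
\mathfrak a_\tau[v]=\tau\|\partial_Xv\|^2+\|\partial_yv\|^2,\qquad\tau=t^{-2},
\]
on the fixed space $\mathcal V$ of $H^1$ functions in $\{0<y<1,\ X>-y\}$ vanishing at $y=0,1$. Let $\mathcal V_k$ consist of the functions without modes $j<k$ in $X>0$. For some $k\ge2$ and uncountably many $\tau$, there is an eigenfunction of $\mathfrak a_\tau$ in $\mathcal V_k$ with eigenvalue below $\pi^2k^2$.

The restriction of $\mathfrak a_\tau$ to $\mathcal V_k$ is an analytic family of forms, and by Neumann bracketing its spectrum below $\pi^2k^2$ is discrete. By \cite[Ch.~VII, \S\S3--4]{Ka}, these eigenvalues form countably many analytic branches with analytic eigenprojections. The branches are nondecreasing in $\tau$, so each continues to all smaller $\tau>0$. Distinct branches meet at countably many points.

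Hence there is a branch $\mu(\tau)$, with an analytic basis $v^1,\dots,v^r$ of eigenfunctions, such that the functionals
\[
\mathfrak a_\tau[v^l,\cdot]-\mu(\tau)(v^l,\cdot)\in\mathcal V^*,\qquad 1\le l\le r,
\]
are linearly dependent for uncountably many $\tau$. Their Gram determinant is analytic, so it vanishes identically. Thus for \emph{all} small $\beta$ the waveguide has an even eigenfunction $\psi$ with only the modes $j\ge k$ in the outlets. Its eigenvalue $\mu$ is continuous in $\beta$ and tends to some $\mu_*<\pi^2k^2$ as $\beta\to0$.

Let $b=\beta/2$ and $L=|OO'|=1/\sin b$. In polar coordinates centred at $O'$, the sector $r<L$, $0<\varphi<b$ lies in $G$. There
\[
\psi=\sum_m\psi_m(r)\sin(\nu_m\varphi),\qquad\psi_m=C_mJ_{\nu_m}(\sqrt\mu\,r),\qquad\nu_m=\pi(m-\tfrac12)/b .
\]
Normalize $\psi$ in $L_2(G\cap\{|x|<2\})$ and let $b\to0$ along any sequence. On bounded sets the coordinates $(r-L,1-\varphi/b)$ tend to $(x,y)$, and $\nu_m/L\to\pi(m-\frac12)$.

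If $\pi^2(m-\frac12)^2>\mu_*$, then $\nu_m>\sqrt\mu L$ for small $b$, so $|\psi_m|$ is nondecreasing on $(0,L)$. The other $\psi_m$ are finite in number and solve ordinary differential equations with converging coefficients. Along a subsequence they converge, as functions of $r-L$, in $C^1$ on compact subsets of $(-\infty,0]$. In the outlet every mode decays. So $\psi$ is bounded in $L_2$ on bounded sets, and then also in $H^1$ by the Caccioppoli inequality. A subsequence converges locally in $L_2$ to a nonzero function $U$ as in Lemma \ref{WH}, with $\mu=\mu_*$. In particular $\mu_*>\pi^2/4$.

By Sturm comparison, the number of zeros of $J_{\nu_1}(\sqrt\mu\,r)$ in $(0,L)$ then tends to infinity as $b\to0$. The zeros of $J_\nu$ and $J_\nu'$ are continuous in $\nu$. So there is a sequence $b\to0$ along which $\psi_1(L)=0$, and another along which $\psi_1'(L)=0$. The two limits have $U_1=c\sin\eta x$ and $U_1=c'\cos\eta x$, and $cc'\ne0$ by Lemma \ref{WH}. A linear combination of them has $U_1=e^{i\eta x}$, which contradicts the same lemma.
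\end{proof}

\section{Absence of eigenvalues above $\pi^2$}\label{s4}

\begin{theorem}\label{rellich}
Let $\Lambda>\pi^2$, and assume that none of the operators $\A_{\omega(\beta_m)}$ has an eigenvalue greater than $\Lambda$. Suppose that, outside some ball, $u$ belongs to $H^1$, solves $-\Delta u=\Lambda u$ in $\Pi$ and vanishes on $\partial\Pi$. Then $u=0$ outside some ball. In particular, $\Lambda$ is not an eigenvalue of any locally perturbed layer.
\end{theorem}

The last assertion follows from the first by analyticity of eigenfunctions. The proof of the first occupies this section.

\subsection{Functional equations}
We may assume that $u$ is real. After multiplying by a cut-off function, we have $u\in H_0^1(\Pi)$, $u=0$ in a large ball, and $-\Delta u-\Lambda u=f$ with $f\in L_2$ compactly supported. For each edge put
\[
V(s)=\int_0^\infty e^{sz}u(\cdot,z)|_K\,dz,\qquad F(s)=\int_0^\infty e^{sz}f(\cdot,z)|_K\,dz .
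\]
The $\cH$-valued function $V$ belongs to the Hardy class $H^2$ in the half-plane $\Re s<0$. The function $F$ is entire, and $\|F(s)\|\le Ce^{C\max(\Re s,0)}$. Since $u$ and $f$ vanish for $z<1$,
\begin{equation}\label{left}
\|V(s)\|+\|F(s)\|\le Ce^{\Re s}\qquad(\Re s\le-1).
\end{equation}
From now on $\mu=\Lambda+s^2$. Then $-\Delta V-\mu V=F$ in $K$, so \eqref{B} holds. Put
\[
p_j(s,\kappa)=\dot V_j(s)+\kappa V_j(s).
\]
The functions $V_j$, $\dot V_j$ and the identity \eqref{B} continue analytically whenever $V$ does.

Let $\Gamma$ be a face with angle $\alpha$, bounded by our edge and a second edge. Objects belonging to the second edge are marked with a prime. In $\Gamma$ we have $e^{sz-\kappa x}=e^{s'z'-\kappa'x'}$, where
\[
s'=s\cos\alpha-\kappa\sin\alpha,\qquad\kappa'=-s\sin\alpha-\kappa\cos\alpha .
\]
The coefficient $u_j=\int_0^1u\phi_j\,dy$ solves $(-\Delta+\pi^2j^2-\Lambda)u_j=f_j$ in $\Gamma$. Difference quotients along the edges show that $\partial_zu\in H^1$ near them, so $u_j\in H^2(\Gamma)$. Let $s^2+\kappa^2=\pi^2j^2-\Lambda$. For $\Re s<0$ and $\Re s'<0$, Green's formula gives
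\begin{equation}\label{face}
p_j(s,\kappa)=q_j(s,\kappa)-p_j'(s',\kappa'),\qquad q_j(s,\kappa)=\int_\Gamma f_je^{sz-\kappa x}\,dz\,dx .
\end{equation}
The function $q_j$ is entire.

Now let $\varrho_j^2=\Lambda-\pi^2j^2>0$. We claim that \eqref{face} also holds for
\begin{equation}\label{circle}
s=i\varrho_j\cos\theta,\qquad\kappa=-i\varrho_j\sin\theta,\qquad s'=i\varrho_j\cos(\theta-\alpha),
\end{equation}
for almost every real $\theta$. Replace $\varrho_j$ in \eqref{circle} by an arbitrary $\varrho>0$. By Green's formula, $q_j-p_j-p_j'$ equals $\varrho^2-\varrho_j^2$ times the Fourier transform of $1_\Gamma u_j$, which lies in $L_2(\R^2)$. On the other hand, $p_j$ and $p_j'$ are built from $L_2$ functions of $s$ and of $s'$. So on any closed arc where $\sin\theta\sin(\theta-\alpha)\ne0$, the function $q_j-p_j-p_j'$ depends continuously on $\varrho$ in $L_2(d\theta)$. Since $(\varrho^2-\varrho_j^2)^{-2}$ is not integrable, it must vanish at $\varrho=\varrho_j$.

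Next we estimate the high modes. Let $a\ge1$, $|\Re s|\le a$ and $\kappa=\kappa_j(\mu)$. We have
\[
(\Re\kappa)^2\ge\pi^2j^2-\Lambda-a^2+(\Im s)^2 .
\]
So for a large constant $C_0$, the condition $j+|\Im s|\ge C_0a$ implies $\Re s'\le-c(j+|\Im s|)\le-1$. By \eqref{data} and \eqref{left},
\begin{equation}\label{high}
|p_j'(s',\kappa')|\le Ce^{-c(j+|\Im s|)}\qquad\text{if }j+|\Im s|\ge C_0a .
\end{equation}
Also $\sum|q_j|^2\le Ce^{Ca}$ when all $\Re\kappa_j\ge0$. Thus the series in the following formula cause no convergence problems:
\begin{equation}\label{VD}
V(s)=B(\mu)^{-1}D(s),\qquad D(s)=F(s)+\sum_j\big(q_j-p_j'\big)\Big|_{\kappa=\kappa_j(\mu)}e_j .
\end{equation}
This formula holds for $-a\le\Re s<0$ and $|\Im s|\ge C_0a$. By \eqref{res} and \eqref{high} it continues $V$ analytically, with
\begin{equation}\label{far}
\|V(s)\|\le Ce^{Ca}\qquad\text{for }|\Re s|\le a,\ |\Im s|\ge C_0a .
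\end{equation}
The identities \eqref{face} with $\kappa=\kappa_j(\mu)$ persist in this region.

\subsection{Passing a threshold}
In the next lemma nothing is assumed about the threshold mode, if there is one.

\begin{lemma}\label{pass}
Let $a\ge0$ and $\mu_0=\Lambda+a^2$, and let $V$ be holomorphic in the left half of a disc centred at $a$. Suppose that the following functions extend holomorphically to a neighbourhood of $a$:
\begin{itemize}
\item[(i)] $V_j$ and $\dot V_j$, for the modes open at $\mu_0$;
\item[(ii)] the sum of $p_j(s,\kappa_j(\mu))e_j$ over the modes closed at $\mu_0$.
\end{itemize}
Then $V$ extends meromorphically to a neighbourhood of $a$.
\end{lemma}

\begin{proof}
If $\mu_0$ is not a threshold, this follows from \eqref{B} and Lemma \ref{fred}.

Let $\mu_0=\pi^2k^2$. Then $k\ge2$ and the first mode is open. Fix a parity. Let $B_0(\mu)$ be the operator of Lemma \ref{fred} with $\kappa_k$ replaced by $0$. It is holomorphic in $\mu$ itself near $\mu_0$. For $\Im\mu>0$ all $\Im\kappa_j\le0$, and the imaginary part of the form shows that $B_0(\mu)$ is injective. So $B_0^{-1}$ is meromorphic near $\mu_0$.

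Put $W=B_0^{-1}e_k$. For $\Im\mu>0$ we have $B(\mu)W=(1+\kappa_k(\mu)W_k)e_k$, and the scalar factor is nonzero because $W\ne0$. Hence $W_1=(1+\kappa_k(\mu)W_k)g_k$, and $W_1\not\equiv0$ by Lemma \ref{mix}. By \eqref{B} and the hypotheses,
\[
V=B_0^{-1}\widetilde D+\dot V_kW
\]
with $\widetilde D$ holomorphic near $a$. Applying $e_1$, we find that
\[
\dot V_k=\big(V_1-e_1(B_0^{-1}\widetilde D)\big)/W_1 .
\]
This function is meromorphic near $a$, and therefore so is $V$.
\end{proof}

\subsection{Continuation across the imaginary axis}
Call $\xi\in\R$ \emph{regular} if the transforms $V$ of all edges extend holomorphically to a neighbourhood of $i\xi$. We use two standard properties of Hardy functions.

First, suppose that $V$ agrees, on a set of positive measure of the axis, with a function meromorphic in a disc centred at $i\xi$. Then it agrees with that function in the left half-disc. There is no pole at $i\xi$, since $\|V(s)\|\le C|\Re s|^{-1/2}$.

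Second, Hardy functions on opposite sides of an interval with the same boundary values continue each other.

\begin{lemma}\label{axis}
Every $\xi\in\R$ is regular.
\end{lemma}

\begin{proof}
The set of nonregular points is closed. It is bounded by \eqref{far}, and symmetric since $u$ is real. Suppose it is nonempty, and let $\xi_0\ge0$ be its maximum. Put $\mu_0=\Lambda-\xi_0^2$ and fix an edge.

For a mode closed at $\mu_0$ and $\kappa=\kappa_j(\mu)$, we have $\Re s'<0$ near $s=i\xi_0$. By \eqref{face} and \eqref{high}, the sum of $p_j(s,\kappa_j(\mu))e_j$ over these modes is holomorphic near $i\xi_0$.

\emph{The case $\xi_0>0$.} For a mode open at $\mu_0$ use the parameter $\theta$ of \eqref{circle}, near the value $\theta_0\in(0,\pi/2)$ with $\varrho_j\cos\theta_0=\xi_0$. We claim that $p_j(s,\kappa)$ is holomorphic near $\theta_0$.

If $\theta_0\ge\alpha$, then $\varrho_j\cos(\theta_0-\alpha)>\xi_0$ is a regular point, and the claim follows from \eqref{face}. If $\theta_0<\alpha$, then near $\theta_0$ we have $\Re s<0$ for $\Im\theta<0$, and $\Re s'<0$ for $\Im\theta>0$. The two sides of \eqref{face} are then Hardy functions on opposite sides of the real axis, with the same boundary values. The claim follows again.

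If $\mu_0$ is not a threshold, then \eqref{B} and Lemma \ref{fred} show that $V$ is meromorphic at $i\xi_0$.

If $\mu_0=\pi^2k^2$, put $s=i\sqrt{\xi_0^2-\eta^2}$ and $\kappa_k=-i\eta$, as in Lemma \ref{fred}. Then $s'=s\cos\alpha+i\eta\sin\alpha$ is conformal at $\eta=0$, imaginary for real $\eta$, and has negative real part for $\Im\eta>0$. By \eqref{face}, which holds for almost all small real $\eta$ of either sign, $p_k(s,-i\eta)$ is the boundary value of a Hardy function in an upper half-disc. This is true for both outlets. By \eqref{B} and Lemma \ref{fred}, the same is true of $\eta^{2N}V(s(\eta))$ for large $N$.

But this function of the real variable $\eta$ is even. So it is also the boundary value of a Hardy function in the lower half-disc, and it extends to a holomorphic function of $\eta^2$. Thus $V$ is meromorphic at $i\xi_0$ in this case too. By the first property above, $\xi_0$ is regular, which is a contradiction.

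\emph{The case $\xi_0=0$.} Now all $\xi\ne0$ are regular. For an open mode use \eqref{face} near $\theta=\pi/2$ and near $\theta=-\pi/2$. There $s'$ is close to $\pm i\varrho_j\sin\alpha\ne0$. So both functions $\dot V_j\pm i\sqrt{\mu-\pi^2j^2}\,V_j$ are holomorphic at $s=0$. Lemma \ref{pass} with $a=0$ shows that $V$ is meromorphic at $0$. Hence $0$ is regular, again a contradiction.
\end{proof}

\subsection{Continuation to the whole plane}
Put $\gamma=\max(\frac12,\cos\alpha_1,\dots,\cos\alpha_n)<1$. If $\Re s>0$ and $\Re\kappa\ge0$, then
\begin{equation}\label{contract}
\Re s'\le\gamma\Re s .
\end{equation}

\begin{lemma}\label{entire}
The transforms $V$ are entire.
\end{lemma}

\begin{proof}
Let $a$ be the supremum of the numbers such that all the transforms are holomorphic for $\Re s<a$. By Lemma \ref{axis} and \eqref{far}, $a>0$. Suppose $a<\infty$.

In the two half-strips $0<\Re s<a$, $\Im s\ne0$, the number $\mu$ is not real. By \eqref{contract} and analytic continuation from large $|\Im s|$, the identities \eqref{face} with $\kappa=\kappa_j(\mu)$ hold there, and so does \eqref{VD}. By \eqref{contract} again, \eqref{VD} continues $V$ across every nonreal point of the line $\Re s=a$.

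Consider the point $s=a$, and put $\mu_0=\Lambda+a^2$. For each branch of $\kappa$ used below, $\Re s'<a$ near this point, so the right-hand side of \eqref{face} is holomorphic there. For the closed modes this gives hypothesis (ii) of Lemma \ref{pass}. For an open mode, $\kappa_j(\mu)=\mp i\sqrt{\mu-\pi^2j^2}$ when $\pm\Im s>0$. So the two half-strips give the continuation of both functions $\dot V_j\mp i\sqrt{\mu-\pi^2j^2}\,V_j$. This is hypothesis (i). Thus $V$ is meromorphic at $a$.

If $\mu_0=\pi^2k^2$, put $s=\sqrt{a^2-\kappa^2}$. By \eqref{face}, the meromorphic function $\dot V_k(s)+\kappa V_k(s)$ is holomorphic at $\kappa=0$. Its even and odd parts in $\kappa$ show that $\dot V_k$ and $V_k$ are holomorphic at $s=a$.

Suppose $V$ has a pole at $a$, and let $\Psi\ne0$ be the leading Laurent coefficient. Then $-\Delta\Psi=\mu_0\Psi$ in $K$. We have shown that $\Psi_j=\dot\Psi_j=0$ for $\pi^2j^2\le\mu_0$, and that $\dot\Psi_j+\kappa_j(\mu_0)\Psi_j=0$ for the other $j$. Continuing $\Psi$ into the outlets by $\sum\Psi_je^{-\kappa_jx}\phi_j$, we obtain an eigenfunction of $\A_\omega$ with eigenvalue $\mu_0>\Lambda$. This is excluded by the hypothesis of the theorem.

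So every $V$ is holomorphic on the line $\Re s=a$. Together with \eqref{far}, this contradicts the definition of $a$.
\end{proof}

\subsection{End of the proof}
Let $M(a)$ be the supremum of $\|V(s)\|$ over all edges and all $s$ with $\Re s\le a$. It is finite by \eqref{left}, \eqref{far} and Lemma \ref{entire}.

Let $1\le\Re s\le a$ and $0<|\Im s|\le C_0a+1$. In $D(s)$, estimate the terms with $j\ge C_0a$ by \eqref{high}, and the other terms by \eqref{data} and \eqref{contract}. With \eqref{res} we get
\[
\|V(s)\|\le Ce^{Ca}\big(1+M(\gamma a)\big)\,|\Im s|^{-1}.
\]
The function $\log\|V\|$ is subharmonic, and the means of $\log|\Im s|^{-1}$ over unit circles are bounded above. So the last factor can be dropped when $2\le\Re s\le a-1$ and $|\Im s|\le C_0a$. In view of \eqref{far}, for large $a$,
\[
M(a-1)\le Ce^{Ca}\big(1+M(\gamma a)\big).
\]
Fix $\gamma_1\in(\gamma,1)$ and put $m(a)=\log(1+M(a))$. Then $m(a)\le Ca+m(\gamma_1a)$ for large $a$, and iteration gives $m(a)=O(a)$.

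By the Paley--Wiener theorem, $u$ vanishes in $K\times(z_0,+\infty)$ for some $z_0$ and every edge. Since $u$ is real analytic outside the support of $f$, it also vanishes in the distant parts of the prisms over the faces. Theorem \ref{rellich} is proved.\qed

\section{Absence of the singular continuous spectrum}\label{s5}

Let $\cT$ consist of the numbers $\pi^2j^2$ and the eigenvalues of the operators $\A_{\omega(\beta_m)}$. By Lemma \ref{fred}, it has no finite accumulation point. The next theorem adapts a standard many-body argument: the commutator method of Mourre \cite{Mo} with a vector field of Graf's type \cite{Gr}. See \cite{Ca,IS} for related geometries.

\begin{theorem}\label{mourre}
For every locally perturbed layer $\Omega$, with arbitrary angles, the singular continuous spectrum of $\A_\Omega$ is empty. Every compact interval disjoint from $\cT$ contains finitely many eigenvalues, counted with multiplicity.
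\end{theorem}

\begin{proof}
Fix $\Lambda\notin\cT$ and put $d=\operatorname{dist}(\Lambda,\cT)$. Let $h$ be smooth and nondecreasing, with $h(x)=0$ for $x\le1$ and $h(x)=x$ for $x\ge2$. Put $h_R(x)=Rh(x/R)$.

Near each edge consider the vector field $X=z\partial_z+h_R(x)\partial_x$, with $X=z\partial_z$ in $K\times\ell$. For $x\ge2R$ it is the radial field of the face. So these formulas define a single field outside a large ball, and we cut it off to vanish in that ball. The field is tangent to $\partial\Omega$, and the unitary group generated by $A=-i(X\cdot\nabla+\frac12\operatorname{div}X)$ preserves $H_0^1(\Omega)$. The first two commutators of $\A_\Omega$ with $A$ are bounded forms on $H_0^1(\Omega)$. Hence $\A_\Omega$ is of class $C^2(A)$. Outside a ball, the form $\mathfrak b$ of $i[\A_\Omega,A]$ has the density
\[
2|\partial_zu|^2+2h_R'|\partial_xu|^2-\tfrac12h_R'''|u|^2,\qquad|h_R'''|\le CR^{-2}.
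\]

We use Mourre's theorem in the following form \cite[Ch.~7]{ABG}. Let a semibounded operator be of class $C^2(A)$. Suppose that on some spectral subspace around $\Lambda$ its commutator with $A$ is bounded below by a positive constant, up to a compact operator. Then a neighbourhood of $\Lambda$ contains no singular continuous spectrum and only finitely many eigenvalues, counted with multiplicity.

If this lower bound fails, there is an orthonormal sequence $u_l$ with $(\A_\Omega-\Lambda)u_l\to0$ and $\limsup\mathfrak b[u_l]\le0$. We show that this is impossible for large $R$.

We first prove that, for $\mu\in[\Lambda-d/2,\Lambda]$ and $w$ in the domain of $\A_\omega$,
\begin{equation}\label{2b}
\int_{x>2R}|\partial_xw|^2\ge\frac d4\|w\|^2-C_R\|(\A_\omega-\mu)w\|^2 .
\end{equation}
Otherwise there are normalized $w_l$ and $\mu_l\to\mu$ with $(\A_\omega-\mu_l)w_l\to0$ and with the left-hand side less than $d/4$. Since $\mu$ is not an eigenvalue, $w_l\to0$ weakly, and hence locally in $H^1$. After a cut-off we may regard $w_l$ as a pair of functions in straight strips, supported in $x>2R$. Let $\eta$ be the variable dual to $x$. For $\eta^2\le d/3$ we have $|\eta^2+\pi^2j^2-\mu|\ge d/6$. So the mass of $w_l$ in this range tends to zero, and $\liminf\|\partial_xw_l\|^2\ge d/3$. This contradiction proves \eqref{2b}.

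The sequence $u_l$ also tends to zero locally in $H^1$. Take functions $\chi_m$ that vanish in a large ball and satisfy $\sum\chi_m^2=1$ near infinity. Near infinity, let $\chi_m$ depend only on the polar angle in the faces, and let it be supported in a conical neighbourhood of $\ell_m$ that avoids the other edges. Their derivatives tend to zero at infinity, so
\[
\mathfrak b[u_l]=\sum_m\mathfrak b[\chi_mu_l]+o(1).
\]
Each $\chi_mu_l$ is a function on $\omega(\beta_m)\times\R$ with $(\A_\omega-\partial_z^2-\Lambda)\chi_mu_l\to0$. Take its Fourier transform in $z$, with dual variable $\xi$. For $\xi^2\ge d/2$ use the term $2|\partial_zu|^2$. For $\xi^2<d/2$ use \eqref{2b} with $\mu=\Lambda-\xi^2$. This gives $\liminf\mathfrak b[u_l]\ge d/2-CR^{-2}$, which is positive for large $R$.

So Mourre's theorem applies at every $\Lambda\notin\cT$. Since $\cT$ is countable, the theorem follows.
\end{proof}

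Combining Theorems \ref{rellich} and \ref{mourre} with Propositions \ref{right} and \ref{count}, we obtain the main result.

\begin{theorem}\label{main}
Suppose that no dihedral angle of $\Pi$ belongs to the at most countable set $\cE$. Then, for every locally perturbed layer $\Omega$, the spectrum of $\A_\Omega$ in $(\pi^2,+\infty)$ is purely absolutely continuous. This applies to the Fichera layer, to almost every trihedral layer, and to all but countably many regular layers.
\end{theorem}

\section{An example of embedded eigenvalues}\label{s6}

\begin{theorem}\label{example}
For every $\varepsilon>0$ and every $N$ there is a polyhedral layer $\Pi$, with an inscribed ball and with dihedral angles outside $\cE$, that has at least $N$ eigenvalues in $(\max(\Lambda_\dagger,\pi^2-\varepsilon),\pi^2)$.
\end{theorem}

\begin{proof}
We may assume $\pi^2-\varepsilon>\lambda_1(\pi/2)$. Choose $m\ge2$ so that $\beta=\pi-\pi/(2m)$ satisfies $\lambda_1(\beta)>\pi^2-\varepsilon$. For small $\delta>0$ let $\Pi$ have the normals
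\[
(\cos\delta\cos\varphi,\ \cos\delta\sin\varphi,\ -\sin\delta),\qquad\varphi=\pm\Big(\frac\pi4+\frac{\pi l}{2m}\Big),\quad0\le l\le m .
\]
They make equal angles with the $x_3$-axis, so a ball can be inscribed. The layer is symmetric about the plane $x_2=0$. Two edges lie in this plane, and their dihedral angles tend to $\pi/2$ as $\delta\to0$. The other dihedral angles have a common value $\beta(\delta)\to\beta$. All these angles are strictly monotone in $\delta$, so they avoid $\cE$ for all but countably many $\delta$. For small $\delta$ we have $\Lambda_\dagger<\pi^2-\varepsilon$.

Eigenfunctions in $\Pi_+=\Pi\cap\{x_2>0\}$ extend by odd reflection to eigenfunctions in $\Pi$. Near the two edges in the plane of symmetry, $\Pi_+$ is part of a flat layer. Localizing with the functions $\chi_m$ of Section \ref{s5}, we see that the spectrum of $\A_{\Pi_+}$ below $\lambda_1(\beta(\delta))$ is discrete.

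Let $P$ be the half $x_2>0$ of the plane polygonal ring
\[
d<\max_\varphi(x_1\cos\varphi+x_2\sin\varphi)<d+1 .
\]
It has $m$ corners of angle $\beta$. The inner sides between consecutive corners have length $2l_0$, where $l_0=d\tan(\pi/4m)$. The two remaining inner sides have length $L=l_0+d$. We claim that the lowest eigenvalue $\lambda_*$ of $\A_P$ is less than $\lambda_1(\beta)$ when $d$ is large.

Let $\psi=\sum c_je^{-\kappa_jx}\phi_j$ be the positive eigenfunction of $\omega(\beta)$, written in an outlet; then $c_1\ne0$. Place a copy of $\psi$ at each corner. The copies match at the midpoints of the short sides. On the two long sides cut them off in $L-1<x<L$. For the resulting function $v\in H_0^1(P)$, Green's formula gives
\[
\|\nabla v\|^2-\lambda_1(\beta)\|v\|^2=-2(m-1)\sum_j\kappa_jc_j^2e^{-2\kappa_jl_0}+O(e^{-2\kappa_1L}).
\]
This is negative for large $d$. We fix such a $d$.

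The section of $\Pi_+$ at height $x_3$ is a half-ring of the same shape, with inradius $x_3\tan\delta$ and width $1/\cos\delta$. So any bounded part of the cylinder $P\times\R$ is mapped onto a part of $\Pi_+$ near $x_3=d\cot\delta$ by a bi-Lipschitz map whose differential tends uniformly to the identity as $\delta\to0$. Every $\lambda\ge\lambda_*$ lies in the spectrum of $\A_{P\times\R}$. Transplanting compactly supported approximate eigenfunctions, we get approximate eigenfunctions in $\Pi_+$ with arbitrarily small residual in $H^{-1}$. Hence $\operatorname{dist}(\lambda,\sigma(\A_{\Pi_+}))\to0$ as $\delta\to0$.

Apply this to $N$ distinct points of $(\max(\lambda_*,\pi^2-\varepsilon),\lambda_1(\beta))$. For small $\delta$ the spectrum of $\A_{\Pi_+}$ near them is discrete, and we obtain $N$ distinct eigenvalues.
\end{proof}

\section{Possible generalizations}\label{s7}

The hypothesis on the dihedral angles was used only to exclude a pole in Lemma \ref{entire}. We do not know whether $\cE$ is empty, or whether Theorem \ref{main} holds for angles in $\cE$. For such angles Theorem \ref{rellich} still applies at any energy that is not below an eigenvalue of one of the waveguides.

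The uniqueness theorem says nothing about the interval $[\Lambda_\dagger,\pi^2]$. By Theorem \ref{example}, the answer there depends on the layer. It would be interesting to decide whether the Fichera layer has an eigenvalue in this interval, and whether eigenvalues of a polyhedral layer can accumulate at a point of $\cT$.

It is natural to expect similar results for nonconvex layers and for layers in higher dimensions. In higher dimensions the cross-sections of the edges are themselves polyhedral layers, and a new version of Lemma \ref{mix} would be needed.

\end{document}
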